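\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Hersch inequality for hypersurfaces]{Hsiung-Minkowski formulas with angular weights and a Hersch inequality for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50; Secondary 53C40, 53C42}

\begin{abstract}
We prove that a closed $m$-dimensional Euclidean hypersurface with positive scalar curvature $R$ satisfies $(m-1)\lambda_1|\Sigma|\le\int_\Sigma R$ when $m\ge5$, with equality only for round spheres. For $m=2$ this is Hersch's inequality. The estimate improves those of Reilly and Grosjean. It extends to hyperbolic space and to the operators associated with the Newton transformations. For hypersurfaces of positive scalar curvature in any dimension, we also show that Reilly's inequality holds with the $L^1$ norm of the mean curvature in place of the $L^2$ norm.
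\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Many upper bounds for the first eigenvalue of a hypersurface come from the Hsiung-Minkowski formulas \cite{Hs}. The model is the inequality of Reilly \cite{Re77}, which sharpened a result of Bleecker and Weiner \cite{BW}. If $\Sigma^m$ is a closed hypersurface in $\mathbb R^{m+1}$ with normalized mean curvatures $\sigma_1,\dots,\sigma_m$, then its first positive Laplace eigenvalue satisfies
\begin{equation}\label{eq: reilly}
\lambda_1\le\frac{m}{|\Sigma|}\int_\Sigma\sigma_1^2 .
\end{equation}
Since $\lambda_1$ is intrinsic, one would like to replace $\sigma_1^2$ by the smaller and intrinsic quantity $\sigma_2=\frac{R}{m(m-1)}$, where $R$ is the scalar curvature. Grosjean \cite{Gr} did this for $R>0$, at the price of replacing the average by a maximum:
\begin{equation}\label{eq: grosjean}
\lambda_1\le\frac{1}{m-1}\max_\Sigma R .
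\end{equation}
Kwong \cite{Kw} proved weighted Hsiung-Minkowski formulas, and used them to bound the first eigenvalue of $L_k=-\mathrm{div}(T_k\nabla\,\cdot\,)$ in the space form of curvature $K$. Here $T_k$ is the $k$-th Newton transformation. For $K\le0$ and $\sigma_{k+2}>0$, his estimate is
\begin{equation}\label{eq: kwong}
\lambda_1(L_k)\le c_k\max_\Sigma\,(\sigma_{k+2}+K\sigma_k),\qquad c_k=(m-k)\binom mk .
\end{equation}

For surfaces more is true. By the Gauss-Bonnet formula, Hersch's inequality $\lambda_1|\Sigma|\le8\pi$ on the $2$-sphere \cite{He} says that the maximum in \eqref{eq: grosjean} can be replaced by the average. This fails for abstract metrics in higher dimensions. For instance, stretching the Hopf fibers of an odd-dimensional sphere makes $R$ decrease to zero, while $\lambda_1$ has a positive limit. We show that it survives for hypersurfaces. The following is a special case of Theorem \ref{thm: eigen}.

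\begin{theorem}\label{thm: hersch}
Let $\Sigma^m$, $m\ge5$, be a closed connected hypersurface immersed in $\mathbb R^{m+1}$ with scalar curvature $R>0$. Then
$$\lambda_1\,|\Sigma|\le\frac1{m-1}\int_\Sigma R .$$
Equality holds if and only if $\Sigma$ is a round sphere. The same is true for $m=3,4$ if $\sigma_3>0$, and hence for strictly convex hypersurfaces of every dimension $m\ge3$.
\end{theorem}

For $m\ge5$ there is no assumption of embeddedness, star-shapedness or topological type. For the hypersurfaces it covers, Theorem \ref{thm: hersch} implies both \eqref{eq: reilly} and \eqref{eq: grosjean}. More generally, Theorem \ref{thm: eigen} replaces the maximum in \eqref{eq: kwong} by the average, in Euclidean and hyperbolic space, whenever $m\ge2k+5$ or $\sigma_{k+3}>0$. It also allows a potential, and so sharpens, for these hypersurfaces, the results of Harrell and Loss \cite{HL} and of El Soufi and Ilias \cite{EI}.

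The same method moves the square in \eqref{eq: reilly} outside the integral.

\begin{theorem}\label{thm: L1}
Let $\Sigma^m$, $m\ge2$, be a closed connected hypersurface immersed in $\mathbb R^{m+1}$ with $R>0$. Then
$$\lambda_1\le m\left(\frac1{|\Sigma|}\int_\Sigma\sigma_1\right)^2,$$
with equality if and only if $\Sigma$ is a round sphere.
\end{theorem}

To our knowledge both theorems are new for $m\ge3$. They are sharp lower bounds for unweighted total curvatures of hypersurfaces that need not be convex or star-shaped, and few such bounds are known. For comparison, Minkowski's inequality for mean convex surfaces in $\mathbb R^3$ was proved only recently \cite{LL, FM}, and its higher-dimensional form is listed as open in \cite{FM}. We do not settle that problem. We also do not know whether Theorem \ref{thm: hersch} holds for $m=3,4$ assuming only $R>0$.

The maximum in \eqref{eq: kwong} appears because the usual test functions, the coordinates, lead in the Euclidean case to $\int_\Sigma\sigma_{k+2}r^2$, where $r$ is the distance from a point. We test instead with the radial projection onto a sphere. This calls for a sharp inequality of Hardy type, with a negative power of $r$, and for such weights the error term in Kwong's formula has the wrong sign. Our remedy is to let the weight depend also on the angle between the normal and the radial direction, much as in Chern's transgression forms \cite{Ch}. For a suitable dependence, the error terms can be absorbed pointwise.

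Section \ref{sec: prelim} contains notation and an algebraic lemma. The integral formula and the Hardy-type inequalities are proved in Section \ref{sec: main}, and the eigenvalue estimates in Section \ref{sec: app}.

\section{Preliminaries}\label{sec: prelim}

Let $K\in\{0,-1\}$ and let $M_K$ be the simply connected space form of curvature $K$ and dimension $m+1$. Unless stated otherwise, $m\ge3$ and $\Sigma$ is a closed connected hypersurface immersed in $M_K$, with unit normal $\nu$. Its shape operator $A=\overline\nabla\nu$ has eigenvalues $\kappa_1,\dots,\kappa_m$. Let $H_l$ be their $l$-th elementary symmetric function, and put
$$\sigma_l=H_l\Big/\binom ml,\qquad c_l=(m-l)\binom ml=m\binom{m-1}{l}.$$
The scalar curvature is $R=m(m-1)(\sigma_2+K)$. The Newton transformations are given by
\begin{equation}\label{eq: T}
T_0=I,\qquad T_{l}=H_lI-T_{l-1}A\quad(1\le l\le m).
\end{equation}
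In particular $T_m=0$.

We call $\Sigma$ \emph{$j$-convex} if $\sigma_1,\dots,\sigma_j>0$. The shape operator is definite at a point of $\Sigma$ farthest from a given point of $M_K$. By \cite[Proposition 3.2]{BC}, the single condition $\sigma_j>0$ therefore implies, after reversing $\nu$ if necessary, that $\Sigma$ is $j$-convex and that $T_0,\dots,T_{j-1}$ are positive definite. We always make this choice of $\nu$. If $\sigma_2>0$, a global normal exists automatically, since the mean curvature vector does not vanish.

\begin{lemma}\label{lem: T}
Let $0\le l\le m-1$.
\begin{enumerate}
\item $\mathrm{tr}\,T_l=c_l\sigma_l$, $\ \mathrm{tr}(T_lA)=c_l\sigma_{l+1}$ and $\mathrm{div}\,T_l=0$.
\item If $\Sigma$ is $j$-convex and $l<j\le m$, then
$$0<\frac{T_l}{c_l}\le\frac{j}{m(j-l)}\,\sigma_l\,I .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard, see \cite{Re73, BC}. Part (2) is trivial for $l=0$, so let $l\ge1$. Fix a principal direction with curvature $\kappa$, and let $\beta_i$ be the normalized $i$-th elementary symmetric function of the other $m-1$ principal curvatures. The corresponding eigenvalue of $T_i/c_i$ is $\beta_i/m$. Thus $\beta_0,\dots,\beta_{j-1}>0$. Moreover
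$$m\sigma_i=(m-i)\beta_i+i\kappa\beta_{i-1}.$$
If $j<m$, then $\sigma_j>0$ and Newton's inequalities give
$$\kappa\ge-\frac{m-j}{j}\,\frac{\beta_j}{\beta_{j-1}}\ge-\frac{m-j}{j}\,\frac{\beta_l}{\beta_{l-1}}.$$
If $j=m$, the resulting bound holds because $\kappa>0$. Hence
$$m\sigma_l\ge\Big(m-l-\frac{l(m-j)}j\Big)\beta_l=\frac{m(j-l)}{j}\,\beta_l,$$
which proves (2).
\end{proof}

Fix $O\in M_K$ and let $(r,\theta)\in(0,\infty)\times\mathbb S^m$ be polar coordinates around $O$. The metric is $dr^2+s_K(r)^2g_{\mathbb S^m}$, where $s_0(r)=r$ and $s_{-1}(r)=\sinh r$. Put
$$\rho=\frac{s_K'}{s_K}>0,\qquad\text{so that}\qquad-\rho'=\rho^2+K=\frac1{s_K^2}.$$
On $\Sigma$, away from $O$, define the angle function
$$\tau=\partial_r\cdot\nu\in[-1,1].$$
With $\nabla$ and $g$ the connection and metric of $\Sigma$, we have
\begin{equation}\label{eq: r}
|\nabla r|^2=1-\tau^2,\quad
\nabla^2r=\rho\,(g-dr\otimes dr)-\tau A,\quad
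\nabla\tau=A\nabla r-\rho\tau\nabla r .
\end{equation}

We call $O$ \emph{generic} if it does not lie on $\Sigma$ and $r$ is a Morse function on $\Sigma$. By Sard's theorem for the normal exponential map, generic points are dense. For generic $O$, the unit field $e=\nabla r/|\nabla r|$ is defined outside a finite set, and we put
$$b_l=\frac{\langle T_le,e\rangle}{c_l}\quad(0\le l\le m-1),\qquad b_m=0.$$
Note that $b_0=1/m$, and that Lemma \ref{lem: T} (2) bounds $b_l$ from both sides.

\section{Main results}\label{sec: main}

We begin with the integral formula. For smooth $f$, it is the weighted formula of \cite{Kw} for the weight $f(r,\tau)/s_K(r)$, with the gradient term rewritten by means of \eqref{eq: T}. We give a direct proof.

\begin{proposition}\label{prop: formula}
Let $O$ be generic and $1\le j\le m$. Suppose that $f(r,\tau)$ is smooth on $(0,\infty)\times[-1,1]$, or that $f=f_0(r)/(1+\tau)$ with $f_0$ smooth on $(0,\infty)$. Then
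\begin{equation}\label{eq: formula}
\begin{split}
&\int_\Sigma\Big[f\tau\sigma_j-\frac{f_\tau}{j}(1-\tau^2)\big(\sigma_j-(m-j)b_j\big)\Big]\\
&\qquad=\int_\Sigma\Big[\rho f\sigma_{j-1}+(f_r-\rho f-\rho\tau f_\tau)(1-\tau^2)\,b_{j-1}\Big].
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We have $\binom mj=c_{j-1}/j$ and $c_j=(m-j)c_{j-1}/j$. So \eqref{eq: T} gives
$$\langle T_{j-1}Ae,e\rangle=H_j-\langle T_je,e\rangle=\frac{c_{j-1}}j\big(\sigma_j-(m-j)b_j\big).$$
By Lemma \ref{lem: T} (1) and \eqref{eq: r},
\begin{align*}
\frac{\mathrm{div}(fT_{j-1}\nabla r)}{c_{j-1}}
={}&f\Big[\rho\sigma_{j-1}-\rho(1-\tau^2)b_{j-1}-\tau\sigma_j\Big]+f_r(1-\tau^2)b_{j-1}\\
&+f_\tau(1-\tau^2)\Big[\frac{\sigma_j-(m-j)b_j}{j}-\rho\tau b_{j-1}\Big].
\end{align*}
For smooth $f$, integrate this over $\Sigma$.

In the second case, $f$ is singular at the finitely many points where $\tau=-1$. These are nondegenerate critical points of $r$. Near such a point, $1+\tau$ is thus comparable to $d^2$, where $d$ is the distance to the point. The vector field is $O(d^{-1})$ and each term of its divergence is $O(d^{-2})$. As $m\ge3$, we may apply the divergence theorem outside small balls and let their radii tend to zero.
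\end{proof}

The following Hardy-type inequality is our main estimate. Its right side carries no weight and does not depend on $O$.

\begin{theorem}\label{thm: hardy}
Let $k\ge0$, and suppose that either
\begin{enumerate}
\item[(a)] $\sigma_{k+2}>0$ and $m\ge2k+5$, or
\item[(b)] $\sigma_{k+3}>0$ and $m\ge k+3$.
\end{enumerate}
Then there is $\varepsilon>0$, depending only on $\Sigma$ and $k$, such that for every $O\in M_K$,
\begin{equation}\label{eq: hardy}
\int_\Sigma\frac{\mathrm{tr}\,T_k-\langle T_k\nabla r,\nabla r\rangle}{c_k\,s_K(r)^2}
+\varepsilon\int_\Sigma(1-\tau)\le\int_\Sigma(\sigma_{k+2}+K\sigma_k).
\end{equation}
\end{theorem}

\begin{proof}
The integrands on the left are nonnegative, because $T_k>0$. By Fatou's lemma it suffices to consider generic $O$, provided that $\varepsilon$ does not depend on $O$. Put $l=k+1$.

\smallskip
\noindent\emph{Reduction.} Let $\psi=\psi(\tau)\ge1$ be a function to be chosen, and define
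$$P=\psi\tau\sigma_l-\frac{\psi'}l(1-\tau^2)\big(\sigma_l-(m-l)b_l\big).$$
Proposition \ref{prop: formula} with $j=l$ and $f=\rho\psi$ gives
$$\int_\Sigma\rho P=\int_\Sigma\Big[\rho^2\psi\sigma_k-\big((\rho^2+K)\psi+\rho^2(\psi+\tau\psi')\big)(1-\tau^2)b_k\Big].$$
The first integrand in \eqref{eq: hardy} is $E=(\rho^2+K)\big(\sigma_k-(1-\tau^2)b_k\big)$. Therefore
\begin{align*}
\int_\Sigma(\rho P+K\sigma_k-E)
={}&\int_\Sigma\rho^2\Big[(\psi-1)\sigma_k-(2\psi-1+\tau\psi')(1-\tau^2)b_k\Big]\\
&-K\int_\Sigma(\psi-1)(1-\tau^2)b_k .
\end{align*}
The last term is nonnegative, since $K\le0$. So \eqref{eq: hardy} follows once we have found $\psi$ such that
\begin{equation}\label{eq: goal1}
\int_\Sigma\rho P+\varepsilon\int_\Sigma(1-\tau)\le\int_\Sigma\sigma_{k+2}
\end{equation}
and, pointwise,
\begin{equation}\label{eq: goal2}
(2\psi-1+\tau\psi')(1-\tau^2)\,b_k\le(\psi-1)\,\sigma_k .
\end{equation}

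\smallskip
\noindent\emph{Case (a).} Let $\eta=(k+2)/m<\frac12$. By Lemma \ref{lem: T} (2) with $j=k+2$,
\begin{equation}\label{eq: b}
0<b_l\le\eta\,\sigma_l,\qquad0<b_k\le\tfrac12\eta\,\sigma_k .
\end{equation}
We claim that there is a smooth function $\psi\ge1$ on $[-1,1]$ with $\psi'<0$ and
\begin{align}
\psi\tau-\tfrac1l\psi'(1-\tau^2)&\le1,\label{eq: ode1}\\
(1+\psi')(1-\tau^2)&\le2(1-\psi\tau),\label{eq: ode2}\\
(2\psi-1+\tau\psi')(1-\tau^2)&\le\tfrac2\eta(\psi-1).\label{eq: ode3}
\end{align}

Assume this for the moment. Then \eqref{eq: goal2} follows from \eqref{eq: ode3} and \eqref{eq: b}. Next we show that
\begin{equation}\label{eq: P}
P\le\sigma_l-(1-\tau^2)b_l .
\end{equation}
Both sides are affine in $b_l$, so by \eqref{eq: b} it is enough to check the values $b_l=0$ and $b_l=\eta\sigma_l$. At $b_l=0$, \eqref{eq: P} is \eqref{eq: ode1}. At $b_l=\eta\sigma_l$ we use $1-(m-l)\eta=-l(1-\eta)$, and \eqref{eq: P} becomes
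$$\big(\eta+(1-\eta)\psi'\big)(1-\tau^2)\le1-\psi\tau .$$
The left side is nondecreasing in $\eta$, and for $\eta=\frac12$ this is \eqref{eq: ode2}. Thus \eqref{eq: P} holds. Proposition \ref{prop: formula} with $j=k+2$ and $f=1$ now gives
$$\int_\Sigma\rho P\le\int_\Sigma\rho\big(\sigma_l-(1-\tau^2)b_l\big)=\int_\Sigma\tau\sigma_{k+2}.$$
This implies \eqref{eq: goal1} with $\varepsilon=\min_\Sigma\sigma_{k+2}$.

It remains to prove the claim. If $k=0$, then $l=1$ and $2/\eta=m\ge5$. Take
$$\psi=\frac3{2+\tau}.$$
In each of \eqref{eq: ode1}, \eqref{eq: ode2} and \eqref{eq: ode3}, subtract the left side from the right side and multiply by $(2+\tau)^2$. The results are, respectively,
\begin{gather*}
(1-\tau)^2,\qquad(1-\tau)(7-\tau-5\tau^2-\tau^3),\\
(1-\tau)\big[(m-5)(2+\tau)+2(1-\tau)+\tau^2(2+\tau)\big].
\end{gather*}
All three are nonnegative on $[-1,1]$.

If $k\ge1$, take
$$\psi=1+\gamma(1-\tau),\qquad\gamma=\frac{l}{l+2}.$$
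Then $1-\psi\tau=(1-\tau)(1-\gamma\tau)$. The right sides of \eqref{eq: ode1} and \eqref{eq: ode2} exceed the left sides by $\frac{l+1}{l+2}(1-\tau)^2$ and $(1+\gamma)(1-\tau)^2$ respectively. After division by $1-\tau$, \eqref{eq: ode3} reads
$$(1+\tau)(1+2\gamma-3\gamma\tau)\le\frac{2m\gamma}{k+2}.$$
The left side is at most $(1+5\gamma)^2/(12\gamma)$. So it suffices that
$$m\ge\frac{k+2}{24}\Big(5+\frac1\gamma\Big)^2 .$$
For $k=1$, the right side is $\frac{49}8<7$. For $k\ge2$, we have $1/\gamma\le\frac53$, and the right side is at most $\frac{50}{27}(k+2)<2k+5$. This proves the claim.

\smallskip
\noindent\emph{Case (b).} By Lemma \ref{lem: T} (2) with $j=k+3\le m$,
\begin{equation}\label{eq: b2}
0<b_l\le\tfrac12\sigma_l,\qquad0<b_k\le\tfrac13\sigma_k .
\end{equation}
Moreover $T_{k+2}>0$, so $b_{k+2}$ has a positive lower bound independent of $O$. Take
$$\psi=\frac2{1+\tau},$$
which is allowed in Proposition \ref{prop: formula}. It satisfies
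\begin{equation}\label{eq: psi}
-\psi'(1-\tau^2)=(\psi+\tau\psi')(1-\tau^2)=\psi(1-\tau).
\end{equation}
Since
$$(2\psi-1+\tau\psi')(1-\tau^2)=(3-\tau^2)(\psi-1),$$
the inequality \eqref{eq: goal2} follows from \eqref{eq: b2}.

Now apply Proposition \ref{prop: formula} with $j=k+2$ and $f=\psi$. By \eqref{eq: psi},
\begin{equation}\label{eq: top}
\int_\Sigma\psi\Big[\tau\sigma_j+\frac{1-\tau}j\big(\sigma_j-(m-j)b_j\big)\Big]
=\int_\Sigma\rho\psi\big(\sigma_l-(1-\tau)b_l\big).
\end{equation}
We have $2\le j\le m-1$ and $\psi\,(\tau+\frac{1-\tau}2)=1$. Hence the integrand on the left is at most $\sigma_j-\frac1j(1-\tau)b_j$. On the other hand, \eqref{eq: psi} gives
$$\psi\big(\sigma_l-(1-\tau)b_l\big)-P=\frac{\psi(1-\tau)}l\big[(l-1)\sigma_l+(m-2l)b_l\big].$$
As $m\ge l+2$, the bracket is at least $(l-1)(\sigma_l-b_l)\ge0$. Thus \eqref{eq: top} implies \eqref{eq: goal1}, with $\varepsilon$ independent of $O$.
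\end{proof}

There is a similar estimate for the total mean curvature.

\begin{theorem}\label{thm: hardy1}
Let $K=0$ and $\sigma_2>0$. Then for every $O\in\mathbb R^{m+1}$,
\begin{equation}\label{eq: hardy1}
\int_\Sigma\frac1r\Big(1-\frac{3}{8m}|\nabla r|^2\Big)+\frac23\int_\Sigma(1-\tau)^2\sigma_1\le\int_\Sigma\sigma_1 .
\end{equation}
\end{theorem}

\begin{proof}
Again we may assume that $O$ is generic. Apply Proposition \ref{prop: formula} with $j=1$ and $f=1+\frac13(1-\tau)$. Since $b_1>0$, the integrand on the left of \eqref{eq: formula} is at most
$$\Big(f\tau+\frac{1-\tau^2}3\Big)\sigma_1=\Big(1-\frac23(1-\tau)^2\Big)\sigma_1 .$$
Since $b_0=1/m$, the integrand on the right is $G/r$, where
\begin{align*}
G&=1+\frac{1-\tau}3-\frac{(4-2\tau)(1-\tau^2)}{3m}\\
&=1-\frac{3(1-\tau^2)}{8m}+\frac{1-\tau}{3m}\Big[m-(1+\tau)\Big(\frac{23}8-2\tau\Big)\Big].
\end{align*}
The last bracket is positive, because $(1+\tau)(\frac{23}8-2\tau)\le\frac{1521}{512}<3\le m$.
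\end{proof}

\begin{remark}\label{rem: equality}
Suppose that the second integral in \eqref{eq: hardy} or \eqref{eq: hardy1} vanishes. Then $\tau=1$, and so $\nabla r=0$, outside the finite preimage of $O$. Hence $r$ is constant, and the immersion is a covering of a geodesic sphere centered at $O$. This sphere is simply connected, so the covering is a diffeomorphism.
\end{remark}

\section{Applications}\label{sec: app}

\subsection{Estimates for the operators $L_k$}

If $T_k>0$, then $L_k=-\mathrm{div}(T_k\nabla\,\cdot\,)$ is elliptic, and $L_0=-\Delta$. For $q\in C^\infty(\Sigma)$, we write $\lambda_0<\lambda_1\le\cdots$ for the eigenvalues of $L_k+q$. Thus $\lambda_1(L_k)$ is the first positive eigenvalue of $L_k$.

\begin{theorem}\label{thm: eigen}
Let $\Sigma^m$ be a closed connected oriented hypersurface immersed in $\mathbb R^{m+1}$ $(K=0)$ or $\mathbb H^{m+1}$ $(K=-1)$, and let $k\ge0$. Suppose that either $\sigma_{k+2}>0$ and $m\ge2k+5$, or $\sigma_{k+3}>0$ and $m\ge k+3$. Then for every $q\in C^\infty(\Sigma)$,
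$$\lambda_1(L_k+q)\le\frac1{|\Sigma|}\int_\Sigma\Big[c_k(\sigma_{k+2}+K\sigma_k)+q\Big].$$
Equality holds if and only if $\Sigma$ is a geodesic sphere and $q$ is constant.
\end{theorem}

\begin{proof}
We choose $O$ by a center of mass argument, as in \cite{We, He}. Let $\phi>0$ be an eigenfunction for $\lambda_0$. The function
$$O\longmapsto\int_\Sigma\phi(x)\,\mathrm{dist}(O,x)\,dS(x)$$
is proper, and it is $C^1$ by dominated convergence. Let $O$ be a minimum point, and regard $\theta=(\theta^1,\dots,\theta^{m+1})$ as a unit vector in $T_OM_K$. The vanishing of the gradient at $O$ says that $\int_\Sigma\phi\,\theta^i=0$ for all $i$.

As $m\ge3$, the functions $\theta^i$ lie in $W^{1,2}(\Sigma)$, even if $O$ lies on $\Sigma$. The form of the metric in polar coordinates gives
$$\sum_id\theta^i\otimes d\theta^i=\frac{g-dr\otimes dr}{s_K(r)^2}\quad\text{on }\Sigma.$$
Apply the min-max principle to each $\theta^i$ and sum, using $\sum_i(\theta^i)^2=1$:
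\begin{align*}
\lambda_1(L_k+q)\,|\Sigma|
&\le\int_\Sigma\Big[\sum_i\langle T_k\nabla\theta^i,\nabla\theta^i\rangle+q\Big]\\
&=\int_\Sigma\Big[\frac{\mathrm{tr}\,T_k-\langle T_k\nabla r,\nabla r\rangle}{s_K(r)^2}+q\Big].
\end{align*}
The inequality now follows from Theorem \ref{thm: hardy}.

On a geodesic sphere centered at $O$ we have $A=\rho I$ and $L_k=-\frac{c_k}m\rho^k\Delta$. So the $\theta^i$ are first eigenfunctions of $L_k$, with eigenvalue
$$c_k\rho^ks_K^{-2}=c_k(\sigma_{k+2}+K\sigma_k),$$
and equality holds for constant $q$.

Conversely, suppose that equality holds. By Remark \ref{rem: equality}, $\Sigma$ is a geodesic sphere centered at $O$. Each $\theta^i$ attains equality in the min-max principle, so it is also an eigenfunction of $L_k+q$. Hence $q\theta^i=\big(\lambda_1(L_k+q)-\lambda_1(L_k)\big)\theta^i$ for all $i$, and $q$ is constant.
\end{proof}

Since $c_0(\sigma_2+K)=R/(m-1)$, Theorem \ref{thm: hersch} is the case $k=0$, $K=0$, $q=0$. The same inequality holds in $\mathbb H^{m+1}$, $m\ge5$, under the hypothesis $R>-m(m-1)$. Taking $q=-R/(m-1)$ instead, we get the following.

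\begin{corollary}\label{cor: HL}
Let $\Sigma^m$, $m\ge5$, be a closed connected hypersurface immersed in $M_K$ with $R>m(m-1)K$. Unless $\Sigma$ is a geodesic sphere, the operator
$$-\Delta-\frac{R}{m-1}$$
has at least two negative eigenvalues.
\end{corollary}

Harrell and Loss \cite{HL} proved this for the extrinsic operator $-\Delta-m\sigma_1^2$ on arbitrary closed Euclidean hypersurfaces; see \cite{EI} for space forms. Since $R/(m-1)\le m(\sigma_1^2+K)$, Corollary \ref{cor: HL} is stronger where it applies.

\subsection{Reilly's inequality with the total mean curvature}

\begin{proof}[Proof of Theorem \ref{thm: L1}]
If $m=2$, then $\Sigma$ is an ovaloid by Hadamard's theorem. The result follows from Hersch's inequality $\lambda_1|\Sigma|\le8\pi$ and Minkowski's inequality $4\pi|\Sigma|\le(\int_\Sigma\sigma_1)^2$, in which equality holds only for spheres.

Let $m\ge3$, and choose $O$ to minimize $\int_\Sigma r^{3/2}$. Then the functions $u^i=\sqrt r\,\theta^i$ have mean zero, and
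$$\sum_i(u^i)^2=r,\qquad\sum_i|\nabla u^i|^2=\frac1r\Big(m-\frac34|\nabla r|^2\Big).$$
We use in turn the inequality $|\Sigma|^2\le\int_\Sigma r\int_\Sigma r^{-1}$, the min-max principle, the arithmetic-geometric mean inequality and Theorem \ref{thm: hardy1}:
\begin{align*}
\lambda_1|\Sigma|^2
&\le\lambda_1\int_\Sigma r\int_\Sigma\frac1r
\le m\int_\Sigma\frac1r\Big(1-\frac3{4m}|\nabla r|^2\Big)\int_\Sigma\frac1r\\
&\le m\left(\int_\Sigma\frac1r\Big(1-\frac3{8m}|\nabla r|^2\Big)\right)^2
\le m\Big(\int_\Sigma\sigma_1\Big)^2 .
\end{align*}
Round spheres give equality, and by Remark \ref{rem: equality} no other hypersurface does.
\end{proof}

\subsection{Estimates for the Steklov eigenvalue}

Let $\Omega\subset\mathbb R^{m+1}$ be a bounded domain with smooth connected boundary $\Sigma$. Its first nonzero Steklov eigenvalue is
$$p_1=\min_{\int_\Sigma u=0}\frac{\int_\Omega|\overline\nabla u|^2}{\int_\Sigma u^2}.$$
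For mean convex $\Sigma$, Kwong \cite{Kw} showed that $p_1\le\max_\Sigma\sigma_1$. When $R>0$, our inequalities again allow an average.

\begin{theorem}\label{thm: steklov}
Suppose that $\sigma_2>0$. Then
$$p_1\le\frac1{|\Sigma|}\int_\Sigma\sigma_1\quad(m\ge3),\qquad
p_1^2\le\frac1{|\Sigma|}\int_\Sigma\sigma_2\quad(m\ge5).$$
In each case, equality holds if and only if $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Let $O$ be the center of mass of $\Sigma$. Testing with the coordinate functions gives
$$p_1\int_\Sigma r^2\le(m+1)\mathrm{Vol}(\Omega)=\int_\Sigma r\tau .$$
Let $j\in\{1,2\}$. By H\"older's inequality and $|\tau|^{j+2}\le\tau^2$,
\begin{align*}
\int_\Sigma r\tau&\le\Big(\int_\Sigma r^2\Big)^{\frac{j+1}{j+2}}\Big(\int_\Sigma\frac{\tau^2}{r^j}\Big)^{\frac1{j+2}},\\
|\Sigma|&\le\Big(\int_\Sigma r^2\Big)^{\frac j{j+2}}\Big(\int_\Sigma\frac1{r^j}\Big)^{\frac2{j+2}}.
\end{align*}
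Eliminating $\int_\Sigma r^2$ and using Young's inequality, we obtain
$$p_1^j|\Sigma|\le\Big(\int_\Sigma\frac{\tau^2}{r^j}\Big)^{\frac j{j+2}}\Big(\int_\Sigma\frac1{r^j}\Big)^{\frac2{j+2}}
\le\int_\Sigma\frac1{r^j}\Big(1-\frac j{j+2}|\nabla r|^2\Big).$$
For $j=1$, we have $\frac13\ge\frac3{8m}$, and the last integral is at most $\int_\Sigma\sigma_1$ by Theorem \ref{thm: hardy1}. For $j=2$, we have $\frac12\ge\frac1m$, and it is at most $\int_\Sigma\sigma_2$ by Theorem \ref{thm: hardy} with $k=0$. The equality case follows from Remark \ref{rem: equality} and the fact that $p_1=1$ for the unit ball.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm: hardy} uses $K\le0$ in the reduction. In case (a) it uses the lower bound on $m$ in \eqref{eq: ode3} and \eqref{eq: P}. We do not know whether the average can replace the maximum in \eqref{eq: kwong} for hypersurfaces of the sphere, or for $3\le m\le2k+4$ under the sole assumption $\sigma_{k+2}>0$.
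\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} J. L. M. Barbosa and A. G. Colares, \emph{Stability of hypersurfaces with constant $r$-mean curvature}, Ann. Global Anal. Geom. \textbf{15} (1997), 277--297.

\bibitem{BW} D. Bleecker and J. Weiner, \emph{Extrinsic bounds on $\lambda_1$ of $\Delta$ on a compact manifold}, Comment. Math. Helv. \textbf{51} (1976), 601--609.

\bibitem{Ch} S.-S. Chern, \emph{A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. \textbf{45} (1944), 747--752.

\bibitem{EI} A. El Soufi and S. Ilias, \emph{Second eigenvalue of Schr\"odinger operators and mean curvature}, Comm. Math. Phys. \textbf{208} (2000), 761--770.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\mathbb R^3$}, arXiv:2612.06586.

\bibitem{Gr} J.-F. Grosjean, \emph{Upper bounds for the first eigenvalue of the Laplacian on compact submanifolds}, Pacific J. Math. \textbf{206} (2002), 93--112.

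\bibitem{HL} E. M. Harrell II and M. Loss, \emph{On the Laplace operator penalized by mean curvature}, Comm. Math. Phys. \textbf{195} (1998), 643--650.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{Hs} C.-C. Hsiung, \emph{Some integral formulas for closed hypersurfaces}, Math. Scand. \textbf{2} (1954), 286--294.

\bibitem{Kw} K.-K. Kwong, \emph{An extension of Hsiung-Minkowski formulas and some applications}, J. Geom. Anal. \textbf{26} (2016), 1--23.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{Re73} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{Re77} R. C. Reilly, \emph{On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space}, Comment. Math. Helv. \textbf{52} (1977), 525--533.

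\bibitem{We} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
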